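\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Exponential Rates for Pure Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the exact exponential rate of the least possible value of $\max_{m<k\leq m+n}|z_1^k+\dots+z_n^k|$, as $m,n\to\infty$ with $m/n\to\tau\in[0,\infty)$, under both of Tur\'an's normalizations $\min|z_j|=1$ and $\max|z_j|=1$. In the first case the $n$th root of the optimum tends to $(\sqrt{1+\tau}-\sqrt\tau)^2$. It follows that, for pure power sums, the asymptotically sharp constant in Tur\'an's first main theorem is $4$ rather than $2\e$, while the constant $4\e$ in the second cannot be lowered. The exterior lower bound comes from Koebe's theorems, and the matching configurations are built by quasiconformal surgery.
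\end{abstract}
\maketitle

\section{Introduction}

Given complex numbers $z_1,\dots,z_n$ and an integer shift $m\geq0$, put
\[
 p_k=\sum_{j=1}^nz_j^k,
 \qquad
 P_{m,n}=\max_{m+1\leq k\leq m+n}|p_k|.
\]
Tur\'an's two main theorems are lower bounds for the exterior and interior minima
\[
 \Delta_{m,n}=\inf_{\min|z_j|=1}P_{m,n},
 \qquad
 M_{m,n}=\inf_{\max|z_j|=1}P_{m,n}.
\]
The first theorem~\cite[Theorem~6.1]{Turan84} and the Kolesnik--Straus form of the second~\cite{KS83} give
\begin{equation}\label{eq:classical}
 \Delta_{m,n}\geq\left(\frac n{2\e(m+n)}\right)^n,
 \qquad
 M_{m,n}\geq\left(\frac n{4\e(m+n)}\right)^n.
\end{equation}
Both theorems apply to sums $\sum b_jz_j^k$, with an extra factor depending on the coefficients. In that generality $2\e$ is optimal by Makai~\cite{Makai59} and de~Bruijn~\cite{deBruijn60}, and $4\e$ is optimal by Makai~\cite{Makai64}. The sums used to detect zeros of $L$-functions, however, are pure: all $b_j$ equal $1$; see, for instance,~\cite[Section~5]{TZ17}. It is therefore natural to ask how much of the loss in~\eqref{eq:classical} really occurs for pure sums. Erd\H{o}s's question~\cite[p.~213]{Erdos65}, \cite{Bloom973} whether $\Delta_{1,n}$ is exponentially small is the first case of this problem.

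For $\tau\geq0$, let $\kappa=\sqrt{\tau^2+\tau+1/2}$ and define
\[
 \Phi(\tau)=2\log\bigl(\sqrt{1+\tau}+\sqrt\tau\bigr),
 \qquad
 \Psi(\tau)=(1+\tau)\log\frac{1+\tau+\kappa}{1+\tau-\kappa}
 -\tau\log\frac{\kappa+\tau}{\kappa-\tau}.
\]
These two functions are the true exponents.

\begin{theorem}\label{thm:main}
If $m,n\to\infty$ and $m/n\to\tau\in[0,\infty)$, then
\begin{equation}\label{eq:rates}
 \Delta_{m,n}^{1/n}\longrightarrow\e^{-\Phi(\tau)}=\bigl(\sqrt{1+\tau}-\sqrt\tau\bigr)^2,
 \qquad
 M_{m,n}^{1/n}\longrightarrow\e^{-\Psi(\tau)}.
\end{equation}
The lower bounds are uniform in the shift: there is an absolute constant $C$ such that, for all $m\geq0$ and $n\geq3$,
\begin{equation}\label{eq:uniform}
 \Delta_{m,n}\geq\exp\bigl(-n\Phi(m/n)-C\sqrt{n\log\log n}\bigr),
 \qquad
 M_{m,n}\geq\frac1n\,\e^{-n\Psi(m/n)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:constants}
 \lim_{n\to\infty}\,\inf_{m\geq0}\frac{m+n}n\,\Delta_{m,n}^{1/n}=\frac14,
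 \qquad
 \lim_{n\to\infty}\,\inf_{m\geq0}\frac{m+n}n\,M_{m,n}^{1/n}=\frac1{4\e}.
\end{equation}
\end{theorem}

Thus purity improves the constant of the first main theorem from $2\e$ to $4+o(1)$, and does not improve the constant of the second. Moreover, the exponentially small exterior sums that Erd\H{o}s asked for do exist once the shift is any fixed positive fraction of $n$.

The closest earlier results concern $m=1$. After a bound of Turturean, described in~\cite{LYZ26}, Luo, Yang and Zhu~\cite{LYZ26} answered Erd\H{o}s's question negatively by proving $\Delta_{1,n}^{1/n}\to1$. Tan, Wang, Huang and Chen~\cite{TWHC26} then obtained $\Delta_{1,n}\geq\exp(-(1+o(1))\sqrt n\log n)$. Both statements follow from~\eqref{eq:uniform}, because $n\Phi(m/n)\leq2\sqrt{mn}$. In the interior problem, L.~Erd\H{o}s~\cite{Erdos92} showed that $1.746^{-n}<M_{1,n}<1.745^{-n}$ for large $n$. By~\eqref{eq:rates}, the base becomes $\e^{\Psi(0)}=3+2\sqrt2$ when $m\to\infty$ with $m=o(n)$. To our knowledge, neither rate was known for any $\tau>0$.

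Some of our tools are borrowed. Lemma~\ref{lem:numerator} is a standard identity of the subject, and a version for $m=1$ appears in~\cite{TWHC26}. Bounds for Cauchy transforms were brought to the exterior problem in~\cite{LYZ26}. The interior bound in~\eqref{eq:uniform} is essentially classical: it combines Tur\'an's choice of a good circle with the growth estimate for incomplete polynomials~\cite[Chapter~VI]{ST97}; compare~\cite{KS83}. Building a quasiregular model that is holomorphic off a thin set, and then straightening it, is the strategy of Bishop~\cite{Bishop15} and of Bishop and Lazebnik~\cite{BL23}.

The proof has two new parts. For the exterior bound, we attach a bounded starlike function to $\prod(z-z_j)$. Koebe's theorems then show that, if the power sums were too small, the integral means of a shifted Cauchy transform would grow faster than unit coefficients allow. For the upper bounds, we construct a function $G$, meromorphic off the origin, with zeros $z_1,\dots,z_n,\zeta'$ and one pole $\zeta$, such that
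\[
 \frac{G'(z)}{G(z)}=O(z^{-m-1})\quad(z\to0),
 \qquad
 G(z)=1+O(z^{-m-n-1})\quad(z\to\infty).
\]
This forces $p_k=\zeta^k-(\zeta')^k$ for $m<k\leq m+n$, and $\zeta'$ will be exponentially close to $\zeta$. The coefficients are exactly $1$ because they are multiplicities of zeros. A quasiconformal change of variable preserves multiplicities, which gives enough freedom to place the $z_j$ near a prescribed curve.

\section{Algebraic preparation}

Throughout, $N=m+n$, $\D$ is the open unit disk, and $\T=\partial\D$. For a configuration $z_1,\dots,z_n$, set $\eps=P_{m,n}$ and
\[
 \Pi(z)=\prod_{j=1}^n(z-z_j),
 \qquad
 H(z)=\sum_{j=1}^n\frac{z_j^{m+1}}{z^m(z_j-z)}.
\]
Let $\|\Pi\|=\max_\T|\Pi|$, and let $\|\Pi\|_1$ be the sum of the moduli of the coefficients of $\Pi$. Then $\|\Pi\|_1\leq2n\|\Pi\|$ and $\|\Pi\|_1\leq\prod(1+|z_j|)$.

\begin{lemma}\label{lem:numerator}
The polynomial $R=z^m\Pi H$ satisfies $|R|\leq n\eps\|\Pi\|_1$ on $\overline\D$. If $r>0$ differs from every $|z_j|$, then the mean of $H$ over $|z|=r$ is the number of $j$ with $|z_j|>r$.
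\end{lemma}

\begin{proof}
Near infinity, $z^mH=-\sum_{k\geq1}p_{m+k}z^{-k}$. After multiplication by $\Pi$, the terms with $k>n$ contribute only negative powers. Hence $-R$ is the polynomial part of $\Pi\sum_{k=1}^np_{m+k}z^{-k}$, which gives the bound. On $|z|=r$, the $j$th term of $H$ equals $\sum_{k\leq m}(z_j/z)^k$ if $|z_j|>r$, and $-\sum_{k>m}(z_j/z)^k$ otherwise. The constant terms of these series are $1$ and $0$.
\end{proof}

The two exponents are values of a single harmonic function. For $\tau\geq0$, put
\[
 a=\frac1{1+2\tau},
 \qquad
 u_\tau(w)=(1+\tau)\log\frac1{|w|}+\tau\log\left|\frac{w-a}{1-aw}\right|,
\]
where the last term is omitted if $\tau=0$. Define also
\[
 f_1(w)=\frac{w-a}{w(1-aw)}\quad(\tau>0),
 \qquad
 f_2(w)=\frac{(w-a)(1-aw)}{(1+a)^2w}\quad(\tau\geq0).
\]

\begin{lemma}\label{lem:maps}
The maps $f_1,f_2$ are injective on $\D$. One has $f_1(\T)\subset\T$ and $f_2(\T)=[q^2,1]$, where $q=\tau/(1+\tau)$. There are $w_1,w_2\in(0,1)$ with
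\[
 f_1(w_1)=f_2(w_2)=-1,\qquad u_\tau(w_1)=\Phi(\tau),\qquad u_\tau(w_2)=\Psi(\tau).
\]
\end{lemma}

\begin{proof}
Clearly $|f_1|=1$ on $\T$. The map $f_1$ has degree two, and its critical points, the roots of $w^2-2aw+1$, lie on $\T$. In suitable M\"obius coordinates $f_1|_\D$ is therefore the squaring map on a half-plane bounded by a line through $0$, so it is injective. The equation $f_1(w)=-1$ reads $w+1/w=2(1+2\tau)=2\cosh\Phi(\tau)$. Take $w_1=\e^{-\Phi(\tau)}$ and note that $u_\tau=-\log|w|+\tau\log|f_1|$.

For $f_2$, substitute $w=(1-s)/(1+s)$ with $\re s>0$. Then
\[
 f_2(w)=\frac{q^2-s^2}{1-s^2},
 \qquad
 \frac{w-a}{1-aw}=\frac{q-s}{q+s}.
\]
All the assertions follow, with $w_2$ corresponding to $s=\kappa/(1+\tau)$.
\end{proof}

\begin{proposition}\label{prop:interior}
For all $m\geq0$ and $n\geq1$, one has $M_{m,n}\geq n^{-1}\e^{-n\Psi(m/n)}$.
\end{proposition}

\begin{proof}
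Assume $\max|z_j|=1$, and put $\tau=m/n$ and $Q(x)=x^m\prod(x-|z_j|)$. For all but finitely many $r\in(0,1)$, Lemma~\ref{lem:numerator} gives a point of $|z|=r$ at which $|H|\geq1$. At that point
\[
 |Q(r)|\leq|z^m\Pi(z)|\leq|R(z)|\leq n\eps|Q(-1)|.
\]
The function $\log|Q\circ f_2|-nu_\tau$ extends subharmonically to $\D$, since $Q$ has degree $N$ and is divisible by $x^m$. As $u_\tau=0$ on $\T$, the maximum principle at $w_2$ yields
\[
 |Q(-1)|\e^{-n\Psi(\tau)}\leq\max_{[0,1]}|Q|\leq n\eps|Q(-1)|.\qedhere
\]
\end{proof}

\section{Starlike functions and the exterior bound}

Let $g$ be holomorphic in $\D$ with $g(0)=0\neq g'(0)$. We recall three facts from~\cite[Chapter~2]{Duren83}. If $\re(zg'/g)>0$, then $g$ is univalent. If $g$ is univalent, then it omits no value of modulus less than $|g'(0)|/4$, and it satisfies $|g(z)|\leq|g'(0)||z|/(1-|z|)^2$.

\begin{lemma}\label{lem:koebe}
Suppose that all $|z_j|>1$, and let $\Lambda>0$. Let $W$ be the harmonic function in $\D$ whose boundary values are $\max(v,0)$, where $v=\Lambda+n^{-1}\log(|\Pi|/\|\Pi\|)$. Then, for $t>0$,
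\[
 \sinh\bigl(t+W(z)\bigr)\geq\cosh\Lambda\,\sinh t
 \qquad(|z|=\e^{-2t}).
\]
\end{lemma}

\begin{proof}
Since $\re\bigl(z/(z-z_j)\bigr)\leq1/2$ on $\overline\D$, we have $v(z)\leq v(rz)+\frac12\log(1/r)$ for $z\in\T$ and $0<r<1$. Also $W\geq\max(v,0)$ in $\D$. Hence
\[
 W(z)\leq W(rz)+\tfrac12\log(1/r)
\]
on $\T$, and therefore on $\overline\D$. Letting $r\to1$ gives $|z|\,\partial W/\partial|z|\leq1/2$ in $\D$.

Let $\widetilde W$ be a harmonic conjugate of $W$, and put $g(z)=z\exp(-2W-2i\widetilde W)$. The harmonic function $\re(zg'/g)$ is nonnegative and equals $1$ at the origin, so it is positive. Thus $g$ maps $\D$ univalently into $\D$. At a point of $\T$ where $|\Pi|$ is maximal, $g$ has a cluster value $w$ of modulus $\e^{-2\Lambda}$. By univalence, $g$ omits $w$.

Following Pick, consider for $|\beta|=1$ the univalent function $g/(1-\beta g)^2$, whose derivative at $0$ is $g'(0)$. The choice $\beta w=-|w|$ gives
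\[
 |g'(0)|\leq\frac{4|w|}{(1+|w|)^2}=\frac1{\cosh^2\Lambda}.
\]
The choice $\beta g(z)=|g(z)|$ gives
\[
 \frac1{4\sinh^2(t+W(z))}=\frac{|g(z)|}{(1-|g(z)|)^2}
 \leq\frac{|g'(0)||z|}{(1-|z|)^2}=\frac{|g'(0)|}{4\sinh^2t}.
\]
Together these prove the lemma.
\end{proof}

Write $I(r)$ for the mean of $|H|$ over $|z|=r$. The following estimate is the step that fails for arbitrary coefficients.

\begin{lemma}\label{lem:means}
If all $|z_j|\geq\e^{1/N}$ and $0<r<1$, then
\[
 I(r)\geq n,
 \qquad
 I(1)\leq I(r)+n\log\bigl(1+N(1-r^2)\bigr).
\]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:numerator}. For the second, write
\[
 H(z)=\sum_{k=1}^mp_kz^{-k}+\mathcal C(z),
 \qquad
 \mathcal C(z)=\sum_{j=1}^n\frac1{1-z/z_j}.
\]
Convolution on $\T$ with the Poisson kernel of parameter $r$ multiplies the $k$th Fourier coefficient by $r^{|k|}$. It thus sends $H(rz)$ to $H(z)-\mathcal C(z)+\mathcal C(r^2z)$, and the mean modulus of this function is at most $I(r)$. For $0<s<1$, the $s$-derivative of $(1-sz)^{-1}$ has mean modulus $(1-s^2)^{-1}$ on $\T$. Hence the mean of $|\mathcal C(z)-\mathcal C(r^2z)|$ is at most
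\[
 \sum_{j=1}^n\int_{r^2/|z_j|}^{1/|z_j|}\frac{ds}{1-s}
 =\sum_{j=1}^n\log\left(1+\frac{1-r^2}{|z_j|-1}\right)
 \leq n\log\bigl(1+N(1-r^2)\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exterior}
The first inequality in~\eqref{eq:uniform} holds.
\end{proposition}

\begin{proof}
Multiplying all points by $\e^{1/N}$ increases $\eps$ by a factor of at most $\e$, so we may assume $|z_j|\geq\e^{1/N}$. Put
\[
 \tau=\frac mn,\qquad K=2+\log(1+4n),\qquad\eta=\frac{\log K}n.
\]
For a parameter $0<y\leq1$, define $t$, $r$ and $\Lambda>0$ by
\[
 t=\frac y{1+2\tau},\qquad r=\e^{-2t},\qquad
 \cosh\Lambda=\frac{\sinh(y+\eta)}{\sinh t}.
\]
On $|z|=r$, Lemma~\ref{lem:koebe} gives $W\geq2\tau t+\eta$, that is, $\e^{nW}r^m\geq K$. The function $\e^{nW}|z^mH|$ is subharmonic in $\D$ and continuous on $\overline\D$. On $\T$, by Lemma~\ref{lem:numerator}, it is at most
\[
 |H|+\e^{n\Lambda}|R|/\|\Pi\|\leq|H|+2n^2\eps\,\e^{n\Lambda}.
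\]
Comparing its means over the two circles, we obtain $KI(r)\leq I(1)+2n^2\eps\,\e^{n\Lambda}$. Since $N(1-r^2)\leq4Nt\leq4n$, Lemma~\ref{lem:means} now gives
\begin{equation}\label{eq:eps-Lambda}
 2n^2\eps\,\e^{n\Lambda}\geq(K-1)n-n\log(1+4n)=n.
\end{equation}

It remains to choose $y$. Write $\Phi=\Phi(\tau)$, $T=\tanh\Phi$ and $d=\Lambda-\Phi$. Then $\cosh\Phi=y/t$, so $d>0$ and $y^2-t^2=y^2T^2$. By the concavity of $\log\sinh$ and the inequality $\coth s\leq1/s+s/3$,
\[
 \log\Bigl(1+Td+\frac{d^2}2\Bigr)
 \leq\log\frac{\cosh\Lambda}{\cosh\Phi}
 \leq\eta\coth y+\int_t^y\Bigl(\coth s-\frac1s\Bigr)ds
 \leq\frac{2\eta}y+\frac{y^2T^2}6.
\]
Note that $\eta$ is bounded by an absolute constant. If $T^2\leq\eta$, take $y=1$; then $d^2=O(\eta)$. Otherwise take $y=(\eta/T^2)^{1/3}$; then $d=O(\eta^{2/3}T^{-1/3})=O(\sqrt\eta)$. In both cases $n\Lambda\leq n\Phi+O(\sqrt{n\log K})$, and~\eqref{eq:eps-Lambda} completes the proof.
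\end{proof}

\section{Quasiregular interpolation}

For a locally Lipschitz function $F$ of $\xi=x+iy$, let $J_F=\im(\overline{F_x}F_y)$ be its Jacobian. We call $F$ \emph{$K$-quasiregular} if $|F_x|^2+|F_y|^2\leq2KJ_F$ almost everywhere. This condition is preserved by composition with holomorphic maps on either side. The next lemma joins a circle traversed $N$ times to an exponential singularity of order $m$, and creates exactly $n$ zeros on the way.

\begin{lemma}\label{lem:model}
For each $C_0\geq1$ there are $K$ and $m_0$ with the following property. Let $m\geq m_0$, $n\geq1$ and $\lambda=N/m$, and let $\alpha\in C^1(\R)$ satisfy
\[
 \alpha(y+2\pi m)=\alpha(y)+2\pi N,
 \qquad\alpha'\geq1,
 \qquad C_0^{-1}\leq\alpha'/\lambda\leq C_0.
\]
Then there is a locally Lipschitz $K$-quasiregular function $F$ on $\{x\geq0\}$, of period $2\pi m$ in $y$, such that:
\begin{enumerate}
\item[(a)] $F(iy)=1+\frac14\e^{i\alpha(y)}$;
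\item[(b)] $F(\xi)=\exp(n\xi/m+A_0\e^\xi)$ for $x\geq3\log m$, with a constant $A_0>0$;
\item[(c)] $F$ has exactly $n$ zeros per period, they lie in $0<x<1$, and $F$ is injective near each;
\item[(d)] the ordinate of each zero is within $2\pi$ of a point where $\alpha'>1$, and every interval on which $\alpha(y)-y$ increases by more than $6\pi$ contains the ordinate of a zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants depend only on $C_0$. Call the intervals $\alpha^{-1}([2\pi j,2\pi j+2\pi))$, $j\in\mathbb Z$, \emph{tiles}. Each has length at most $2\pi$, so it contains at most one multiple of $2\pi$. We \emph{mark} it if it contains one. Each period has $m$ marked and $n$ unmarked tiles. Let $c(y)=7/4$ on marked tiles and $c(y)=0$ on the others. We define $F$ on three successive strips.

\emph{First strip.} For $0\leq s=\lambda x\leq1$, put
\[
 F=(1-s)\bigl(1+\tfrac14\e^{i\alpha}\bigr)+s\bigl(c+(3-c)\e^{i\alpha}\bigr).
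\]
This is continuous, because $\e^{i\alpha}=1$ at the ends of the tiles, and (a) holds. With $r=(1-s)/4+s(3-c)\in[1/4,3]$, we have
\[
 F_x=\lambda\bigl(c-1+(\tfrac{11}4-c)\e^{i\alpha}\bigr),
 \qquad F_y=ir\alpha'\e^{i\alpha}.
\]
Both derivatives are $O(\lambda)$, and
\[
 J_F=\lambda r\alpha'\bigl(\tfrac{11}4-c+(c-1)\cos\alpha\bigr)\geq\tfrac14\lambda r\alpha'\gg\lambda^2.
\]
For fixed $s$, a tile is mapped onto the circle with center $1-s+sc$ and radius $r$. On a marked tile the center exceeds the radius by at least $1/2$, so there is no zero. On an unmarked tile there is exactly one zero, at $s=1/5$ and $\e^{i\alpha}=-1$, and $F$ is a local diffeomorphism there.

Beyond this strip $F$ will have the form $\e^L$, so (c) holds. An unmarked tile is shorter than $2\pi$, and hence contains a point where $\alpha'>1$. An interval on which $\alpha(y)-y$ increases by more than $6\pi$ contains more complete tiles than multiples of $2\pi$. This proves (d).

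On the line $x=1/\lambda$, write $F=\e^{\gamma(y)}$ with $\gamma$ continuous and $\gamma(0)=O(1)$. Then $\gamma(y+2\pi m)=\gamma(y)+2\pi in$, and
\[
 \gamma'=i\alpha'\quad\text{on unmarked tiles},
 \qquad
 \gamma'=i\alpha'\frac{5\e^{i\alpha}}{7+5\e^{i\alpha}}\quad\text{on marked tiles}.
\]
Thus $|\gamma'|\asymp\lambda$ and $\gamma'=i|\gamma'|\e^{i\theta}$, where $\theta(y)$ is continuous and is constant on unmarked tiles. On a marked tile, $d\theta/d\alpha=\re\bigl(7/(7+5\e^{i\alpha})\bigr)>0$, and $\theta$ increases by $2\pi$. Choose the branch that runs from $2\pi l$ to $2\pi l+2\pi$ on the tile containing $2\pi l$. Then $\theta$ is nondecreasing, $\theta(y)-y$ has period $2\pi m$, and
\begin{equation}\label{eq:theta}
 |\theta(y)-y|\leq4\pi.
\end{equation}

\emph{Second strip.} Put $t=x-1/\lambda$ and $t_0=2\log m$. Fix $A=A(C_0)$ with $A\lambda\geq6\sup|\gamma'|$. For $0<t\leq t_0$, let $F=\e^L$, where
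\[
 L=\gamma(y)+A\lambda(\e^t-1)\e^{i\sigma},
 \qquad
 \sigma(t,y)=\frac1{2t}\int_{y-t}^{y+t}\theta(y')\,dy'.
\]
Set $d=\theta(y+t)-\theta(y-t)\geq0$ and $v=(1-\e^{-t})d/(2t)$. Since $\theta$ is monotone,
\[
 |\sigma-\theta(y)|\leq d,
 \qquad|\sigma_t|\leq\sigma_y=\frac d{2t}.
\]
Therefore, for a real number $\beta$ with $|\beta|\leq v$,
\[
 L_t=A\lambda\e^{t+i\sigma}(1+i\beta),
 \qquad
 L_y=i\e^{i\sigma}\bigl(|\gamma'|\e^{i(\theta-\sigma)}+A\lambda\e^tv\bigr).
\]
By~\eqref{eq:theta}, $|d-2t|\leq8\pi$. Hence $v=O(1)$ for all $t$, and $v\gg1$ for $t\geq8\pi$. In particular, both derivatives of $L$ are $O(\lambda\e^t)$. Using $d+v\leq3\e^tv$, we also find
\[
 J_L\geq A\lambda\e^t\bigl(|\gamma'|(1-d-v)+A\lambda\e^tv\bigr)
 \geq A\lambda\e^t\bigl(|\gamma'|+\tfrac12A\lambda\e^tv\bigr)
 \gg\lambda^2\e^{2t}.
\]

\emph{Third strip.} For $0\leq s=t-t_0\leq1$, let $F=\e^L$, where
\[
 L=(1-s)\gamma(y)+s\frac nm\xi+A\lambda\e^X,
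 \qquad
 X=(1-s)\bigl(\log(\e^t-1)+i\sigma\bigr)+s(t+iy).
\]
Here $|\sigma-y|\leq4\pi$ and $\sigma_y=1+O(1/t_0)$. So, as $m\to\infty$,
\[
 \re X_t=1+o(1),\qquad\im X_t=O(1),\qquad X_y=i(1+o(1)).
\]
The differential of $A\lambda\e^X$ therefore preserves orientation, and both of its singular values are $\asymp\lambda m^2$. The function $\gamma(y)-iny/m$ has period $2\pi m$ and derivative $O(\lambda)$, so $\gamma-n\xi/m=O(\lambda m)$ on the strip. The sum of the first two terms of $L$ thus has derivatives $O(\lambda m)$, which are negligible for large $m$.

Finally, for $t\geq t_0+1$ put $L=n\xi/m+A\lambda\e^{t+iy}$. This gives (b). The definitions agree on the common edges, and each $L$ increases by $2\pi in$ over a period, so $F$ is periodic. The estimates above bound its distortion in terms of $C_0$.
\end{proof}

\section{Prescribed curves and the conclusion}

Fix $\tau\in[0,\infty)$. Let $f$ be meromorphic and injective on a neighborhood of $\overline\D$, with
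\begin{equation}\label{eq:admissible}
 f(0)=\infty,\qquad f(a)=0\ \text{ if }\tau>0,\qquad0\notin f(\overline\D)\ \text{ if }\tau=0.
\end{equation}
Fix also $w_0\in\D\setminus\{0\}$ with $u_\tau(w_0)>0$, and put $\zeta=f(w_0)$ and $z_*=f(1)$. Convergence of compact sets is meant in the Hausdorff metric.

We want to place the points near $f(\T)$. Lemma~\ref{lem:model} will be applied along a curve surrounding the origin, so we first enlarge $f(\T)$ by a loop that will carry no zeros.

\begin{lemma}\label{lem:curve}
For each small $\delta>0$ there is a smooth Jordan curve $\Gamma$, with $0$ inside and $\zeta$ outside, and a continuous function $\nu\geq0$ on $\Gamma$ with $\int_\Gamma\nu\,|dz|=2\pi$, having the following properties. Let $\phi$ map the outside of $\Gamma$ conformally onto $\D$ with $\phi(\infty)=0$, and let $\psi$ map the inside conformally onto $\widehat\C\setminus\overline\D$ with $\psi(0)=\infty$. Then
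\[
 \rho=\frac{\tau|\psi'|+\nu}{(1+\tau)|\phi'|}
\]
is positive on $\Gamma$, and as $\delta\to0$:
\begin{enumerate}
\item[(i)] $\supp\nu\to f(\T)$ and $(1+\tau)\log|\phi(\zeta)|\to-u_\tau(w_0)$;
\item[(ii)] outside any fixed neighborhood of $z_*$, $\rho\to1$ uniformly, and $|\phi'|$ stays bounded away from zero on $\{|\phi|\geq1/2\}$;
\item[(iii)] $\int_\Gamma|\rho-1||\phi'|\,|dz|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau=0$, take $\Gamma=f(\T)$, $\phi=f^{-1}$ and $\nu=|\phi'|$, so that $\rho=1$.

Let $\tau>0$ and $u=u_\tau$. Direct differentiation gives
\[
 2\frac{\partial u}{\partial w}=\frac{(1+\tau)a(w-1)^2}{w(w-a)(1-aw)}.
\]
Thus $w=1$ is the only critical point of $u$ in $\overline\D$. Near it the zero set consists of three arcs crossing at equal angles, one of which lies on $\T$. By the maximum principle, every component of $\{u>0\}\cap\D$ contains $0$ and every component of $\{u<0\}\cap\D$ contains $a$. Both sets are therefore connected. Both accumulate at $1$, so the zero set contains no closed curve in $\D$. It follows that $\{u=0\}\cap\D$ is a single analytic arc with both ends at $1$. Since $u<0$ on $(a,1)$, this loop encloses $\{u<0\}\cap\D$.

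Put $U=u\circ f^{-1}$. Let $D\ni0$ and $\Omega\ni\zeta$ be the parts of $f(\D)$ on which $U<0$ and $U>0$, and let $B$ be the inside of $f(\T)$. The Jordan domains $B$ and $D$ touch only at $z_*$, where $\Omega$ has two corners of angle $\pi/3$. The logarithmic poles of $U$ determine its fluxes:
\begin{equation}\label{eq:flux}
 \int_{\partial D}|\nabla U|\,|dz|=2\pi\tau,
 \qquad
 \int_{\partial B}|\nabla U|\,|dz|=2\pi.
\end{equation}
Round off both corners of $\Omega$ within the disk $V=\{|z-z_*|<\delta\}$. This produces a smooth Jordan curve $\Gamma$ that agrees with $\partial B\cup\partial D$ off $V$. Its outside lies in $\Omega$, and its inside contains $B\cup D$.

Consider the three harmonic functions
\[
 U+(1+\tau)\log|\phi|\ \text{ outside }\Gamma,
 \qquad U+\tau\log|\psi|\ \text{ on }D,
 \qquad\log|\psi|\ \text{ on }B.
\]
Their boundary values vanish off $V$. They are bounded independently of $\delta$, because $1\leq|\psi(z)|\leq\max_{z'\in\Gamma}|z'|/|z|$. So they tend to zero uniformly away from $z_*$. By reflection across the analytic boundary arcs, the same is true of their gradients, up to the boundary. Hence, uniformly away from $z_*$,
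\begin{equation}\label{eq:densities}
 (1+\tau)|\phi'|\to|\nabla U|\ \text{ on }\partial B\cup\partial D,
 \qquad
 \tau|\psi'|\to
 \begin{cases}|\nabla U|&\text{on }\partial D,\\0&\text{on }\partial B.\end{cases}
\end{equation}
We also obtain the second limit in (i) and, since $\nabla U\neq0$ away from $z_*$, the lower bound in (ii).

On $\partial B\setminus V$, let $\nu$ be $|\nabla U|$ times a continuous cutoff with values in $[0,1]$ that vanishes on $\overline V$ and equals $1$ for $|z-z_*|\geq2\delta$. Put $\nu=0$ on the rest of $\Gamma$, and rescale $\nu$ to have integral $2\pi$. The scaling factor tends to $1$ by~\eqref{eq:flux}. With~\eqref{eq:densities}, this completes (i) and (ii). Finally, both $|\phi'|$ and $\rho|\phi'|$ have integral $2\pi$. Away from $z_*$ they converge uniformly to $|\nabla U|/(1+\tau)$, whose integral over $\partial B\cup\partial D$ is also $2\pi$. Thus no mass concentrates at $z_*$, and (iii) follows.
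\end{proof}

We need the following standard facts about quasiconformal maps; see~\cite[Chapters~II, IV--VI]{LV73}. If $\|\mu\|_\infty<1$, there is a unique quasiconformal homeomorphism $h$ of $\widehat\C$ with $h_{\bar z}=\mu h_z$ that fixes three given points. If a quasiregular $F$ solves the same equation on a domain, then $F\circ h^{-1}$ is holomorphic. If $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, then the normalized solutions converge uniformly in the spherical metric. Finally, the embeddings of a domain that have uniformly bounded dilatation and fix three of its points form a compact family, and a limit is conformal if the Beltrami coefficients tend uniformly to zero.

\begin{proposition}\label{prop:realization}
Let $m,n\to\infty$ along a sequence with $m/n\to\tau$. Then there are configurations with $\{z_1,\dots,z_n\}\to f(\T)$ and
\[
 \max_{m<k\leq N}|\zeta^{-k}p_k|\leq\exp\bigl(-nu_\tau(w_0)+o(n)\bigr).
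\]
\end{proposition}

\begin{proof}
Fix a small $\delta$ and take the data of Lemma~\ref{lem:curve}. Until the last step, implied constants may depend on $\delta$, and $n$ is large.

\emph{The model.} Orient $\Gamma$ clockwise, so that $\arg\phi$ and $\arg\psi$ both increase. Let $\alpha$ be the integral of $(m|\psi'|+n\nu)\,|dz|$ along $\Gamma$, starting from $\phi^{-1}(1)$. It increases by $2\pi N$ in one circuit.

Inside $\Gamma$ use the coordinate $\xi=x+iy=m\log\psi$. Then
\[
 \frac{d\alpha}{dy}=1+\frac{n\nu}{m|\psi'|}\geq1,
 \qquad
 \frac mN\,\frac{d\alpha}{dy}\longrightarrow\frac{\rho|\phi'|}{|\psi'|}>0
\]
uniformly on $\Gamma$. Lemma~\ref{lem:model} therefore applies with $C_0$ independent of $n$. It defines a function $F$ inside $\Gamma$, except at $0$, with
\begin{equation}\label{eq:inside}
 F=1+\tfrac14\e^{i\alpha}\ \text{ on }\Gamma,
 \qquad
 F=\psi^n\exp(A_0\psi^m)\ \text{ where }|\psi|\geq m^{3/m}.
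\end{equation}
On an arc of $\Gamma$, the function $\alpha-y$ increases by $n\int\nu\,|dz|$. Since $m,n\to\infty$, parts (c) and (d) of that lemma show that the set of the $n$ zeros of $F$ converges to $\supp\nu$.

To continue $F$ outside $\Gamma$, put $b=\phi(\zeta)\neq0$ and
\[
 \Theta_n(w)=w^{N+1}\frac{1-\bar bw}{w-b}.
\]
On $\T$ we have $\Theta_n(\e^{is})=\e^{iN\beta_n(s)}$, where $\beta_n(s)=s+\frac2N\arg(1-\bar b\e^{is})$ tends to the identity in $C^1$. Regard $\alpha$ and $\rho$ as functions of $s=\arg\phi$, and set
\[
 \omega_n(s)=\beta_n^{-1}\bigl(\alpha(s)/N\bigr),
 \qquad
 \omega(s)=\int_0^s\rho(s')\,ds'.
\]
These are lifts of circle diffeomorphisms, and $\omega_n\to\omega$ in $C^1$. By Lemma~\ref{lem:curve}(iii), the number $\ell=\delta+\sup_s|\omega(s)-s|^{1/2}$ tends to zero with $\delta$. By part (i), we may thus assume that $\ell<1/2$ and $|b|<1-\ell$. With $\chi(r)=\max\{0,1-(1-r)/\ell\}$, define a homeomorphism of $\overline\D$ by
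\[
 S_n(r\e^{is})=r\exp\bigl(is+i\chi(r)(\omega_n(s)-s)\bigr).
\]
It is the identity for $r\leq1-\ell$. In the coordinates $(\log r,s)$, its differential is
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}1&0\\ r\chi'(r)(\omega_n(s)-s)&1+\chi(r)(\omega_n'(s)-1)\end{pmatrix},
\end{equation}
so its dilatation is bounded independently of $n$. Outside $\Gamma$, put
\[
 F=1+\tfrac14\,\Theta_n\circ S_n\circ\phi.
\]
This agrees with~\eqref{eq:inside} on $\Gamma$. Its only pole is a simple one at $\zeta$. Its zeros correspond to the roots in $\D$ of
\[
 4(w-b)+w^{N+1}(1-\bar bw)=0.
\]
Rouch\'e's theorem on $\T$ shows that there is exactly one root $b'$, and that it is simple. The same theorem on the circle $|w-b|=|b|^N$ shows that $|b'-b|<|b|^N$.

\emph{Straightening.} Let $\mu_n$ be the Beltrami coefficient of $F$. We have shown that $\sup_n\|\mu_n\|_\infty<1$, and $\mu_n$ vanishes on fixed neighborhoods of $0$, $\zeta$ and $\infty$. Inside $\Gamma$, $\mu_n\to0$ pointwise by~\eqref{eq:inside}. Outside $\Gamma$, it converges almost everywhere by~\eqref{eq:matrix}. Denote the limit by $\mu^\delta$. Let $h_n$ and $h^\delta$ be the corresponding homeomorphisms fixing $0,\zeta,\infty$. Then $h_n\to h^\delta$ uniformly.

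The function $G=F\circ h_n^{-1}$ is meromorphic on $\widehat\C\setminus\{0\}$. It has one simple pole, at $\zeta$, and exactly $n+1$ zeros, all simple. Of these, $n$ come from the inside of $\Gamma$, and they satisfy
\begin{equation}\label{eq:zeros}
 \{z_1,\dots,z_n\}\longrightarrow h^\delta(\supp\nu).
\end{equation}
The last zero is $\zeta'=h_n(\phi^{-1}(b'))$. The maps $h_n\circ\phi^{-1}$ are holomorphic and uniformly bounded on a fixed disk about $b$, so $\zeta'-\zeta=O(|b|^N)$.

Since $h_n$ is conformal near $0$, the function $\psi\circ h_n^{-1}$ has a simple pole there. By~\eqref{eq:inside}, $G'/G$ has a pole of order $m+1$ at $0$. Since $h_n$ is conformal near infinity, $G=1+O(z^{-N-1})$ there. Hence $G'/G$ is rational, and for suitable constants $c_k$,
\[
 \frac{G'(z)}{G(z)}=\sum_{j=1}^n\frac1{z-z_j}+\frac1{z-\zeta'}-\frac1{z-\zeta}
 +\sum_{k=0}^m\frac{c_k}{z^{k+1}}=O(z^{-N-2})\qquad(z\to\infty).
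\]
The coefficient of $z^{-k-1}$ gives $p_k=\zeta^k-(\zeta')^k$ for $m<k\leq N$. Therefore
\begin{equation}\label{eq:small}
 \max_{m<k\leq N}|\zeta^{-k}p_k|=O\bigl(N|\phi(\zeta)|^N\bigr).
\end{equation}

\emph{The limit $\delta\to0$.} We first check that $\mu^\delta\to0$ uniformly on $|z-z_*|\geq2d$, for each fixed $d>0$. Only points with $\phi(z)=r\e^{is}$ and $r\geq1-\ell$ need attention. Follow the preimage under $\phi$ of the radial segment from $r\e^{is}$ to $\e^{is}$. By Lemma~\ref{lem:curve}(ii), the part of this path outside the disk $|z-z_*|<d$ has length $O_d(\ell)$. For small $\delta$ the path therefore never enters that disk. Applying (ii) at its endpoint gives $\omega'(s)=\rho(s)\to1$ uniformly. Moreover $|\chi'(r)(\omega(s)-s)|\leq\ell$. So the matrix~\eqref{eq:matrix}, with $\omega$ in place of $\omega_n$, tends uniformly to the identity at these points, as required.

By compactness, every sequence $\delta\to0$ has a subsequence along which $h^\delta$ converges locally uniformly on $\widehat\C\setminus\{z_*\}$ to a conformal embedding. Such an embedding is a M\"obius map. It fixes three points, so it is the identity. In particular, $h^\delta$ moves a given small circle about $z_*$ only slightly. As $h^\delta$ fixes infinity, it maps the enclosed disk onto the inside of the image curve. Hence $h^\delta$ tends to the identity uniformly on the sphere.

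By Lemma~\ref{lem:curve}(i), the limit set in~\eqref{eq:zeros} now tends to $f(\T)$, and the exponential rate $(1+\tau)\log|\phi(\zeta)|$ in~\eqref{eq:small} tends to $-u_\tau(w_0)$. Letting $\delta\to0$ sufficiently slowly with $n$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:interior} and~\ref{prop:exterior} give~\eqref{eq:uniform}, and hence the lower bounds in~\eqref{eq:rates}. Since $(1+\tau)^2-\kappa^2=\kappa^2-\tau^2=\tau+1/2$, we have
\begin{equation}\label{eq:Psi}
 \e^{\Psi(\tau)}=\frac{(1+\tau+\kappa)^2}{\tau+1/2}\left(1+\frac1{\kappa+\tau}\right)^{2\tau}.
\end{equation}
In particular, $\Psi(\tau)>0$.

For the upper bounds, suppose first that $\tau>0$, and let $l\in\{1,2\}$. For $0<r<1$, the map
\[
 f(w)=f_l(rw)-f_l(ra)
\]
is injective near $\overline\D$ and satisfies~\eqref{eq:admissible}. As $r\to1$, we have $f(\T)\to f_l(\T)$ and $f(w_l)\to-1$. Apply Proposition~\ref{prop:realization} with $w_0=w_l$, and let $r\to1$ sufficiently slowly. Because $N=O(n)$, we obtain configurations with
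\[
 \{z_1,\dots,z_n\}\longrightarrow f_l(\T),
 \qquad
 P_{m,n}\leq\exp\bigl(-nu_\tau(w_l)+o(n)\bigr).
\]
By Lemma~\ref{lem:maps}, $\min|z_j|\to1$ when $l=1$, and $\max|z_j|\to1$ when $l=2$. Dividing the points by this minimum or maximum changes $P_{m,n}$ by a factor $\e^{o(n)}$. As $u_\tau(w_1)=\Phi(\tau)$ and $u_\tau(w_2)=\Psi(\tau)$, this proves~\eqref{eq:rates} for $\tau>0$. If $\tau=0$, the same argument with $f(w)=f_2(rw)$ handles $M_{m,n}$, and the trivial bound $\Delta_{m,n}\leq n$ suffices for the exterior problem.

Finally, $\e^{\Phi(\tau)}\leq4(1+\tau)$ for all $\tau\geq0$. So~\eqref{eq:uniform} and the second bound in~\eqref{eq:classical} show that the lower limits in~\eqref{eq:constants} are at least $1/4$ and $1/(4\e)$. Taking $m=\tau n$ in~\eqref{eq:rates}, with $\tau$ a positive integer, bounds the upper limits by $(1+\tau)\e^{-\Phi(\tau)}$ and $(1+\tau)\e^{-\Psi(\tau)}$. As $\tau\to\infty$, we have $\e^{\Phi(\tau)}\sim4\tau$ and, by~\eqref{eq:Psi}, $\e^{\Psi(\tau)}\sim4\e\tau$. This proves~\eqref{eq:constants}.
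\end{proof}

\begin{remark}
The construction uses compactness and gives no rate of convergence in~\eqref{eq:rates}. It also requires $m\to\infty$ with $m/n$ bounded. We therefore make no claim about the interior rate for a fixed shift, or about the sharpness of~\eqref{eq:uniform} when $m/n$ tends to infinity quickly. Nor do we know whether the first bound in~\eqref{eq:classical} holds with exactly $4$ in place of $2\e$ for every $m$ and $n$.
\end{remark}

\section*{Disclosure of automated assistance}
The results and the text were produced by an AI language model. No step depends on a computer calculation, and the proofs have not been formally verified.

\end{document}
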